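\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{{\rm e}}

\begin{document}

\title[A short proof of the Arnold--Cuny bound]{A short proof of the Arnold--Cuny bound for strongly Kreiss bounded operators on $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnold and Cuny proved that the powers of a strongly Kreiss bounded operator on $L^p$ grow at most like $N^{|1/2-1/p|}$ times a power of $\log N$. We give a short proof, with explicit constants that do not depend on $p$. It rests on the resolvent identity and the Hausdorff--Young inequality, and uses no multiplier theorem and no Littlewood--Paley theory.
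\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded operator $T$ on a complex Banach space $X$, with spectrum in the closed unit disk. It is called \emph{strongly Kreiss bounded} if, for some constant $K$,
\begin{equation}\label{SK}
\|(\lambda-T)^{-k}\|\le \frac{K}{(|\lambda|-1)^k}\,,\qquad |\lambda|>1,\ k\ge 1 .
\end{equation}
From now on $K=C_{SK}$ is the least such constant. We are interested in the size of $\|T^N\|$ when $X=L^p(\Omega)$ for a $\sigma$-finite measure space $\Omega$.

\medskip

The case $k=1$ of \eqref{SK} goes back to Kreiss \cite{Kreiss}, and the full condition to McCarthy \cite{McCarthy}. It is equivalent (see Nevanlinna \cite{Nev}) to
\begin{equation}\label{exp}
\|\e^{zT}\|\le K\e^{|z|}\,,\qquad z\in\C .
\end{equation}
On a general Banach space, the sharp growth rate is $\|T^N\|=O(\sqrt N)$, as shown by Lubich and Nevanlinna \cite{LN}. On a Hilbert space, Cohen, Cuny, Eisner and Lin \cite[Theorem 4.5 and Proposition 4.9]{CCEL} obtained $\|T^N\|=O(\log^\kappa N)$, and showed that no single $\kappa$ works for all $T$. For $L^p$-spaces, Arnold and Cuny \cite[Theorem 1.1]{AC} proved the following theorem, together with the optimality of the exponent $\tau_p$.

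\begin{theorem}[Arnold--Cuny]\label{main}
Let $1<p<\infty$ and $\tau_p:=|\frac12-\frac1p|$. If $T$ is strongly Kreiss bounded on $L^p(\Omega)$, then
\begin{equation}\label{bound}
\|T^N\|\le CN^{\tau_p}\log^\kappa(N+1)\,,\qquad N\ge1,
\end{equation}
where $C,\kappa>0$ depend only on $p$ and $K$.
\end{theorem}

The aim of this note is to give a simpler proof.

\medskip

\noindent{\bf Remarks.} The proof yields the explicit estimate
\begin{equation}\label{explicit}
\|T^N\|\le 16\,\e^4K^3\,N^{\tau_p}(1+\log N)^{\kappa}\,,\qquad \kappa=2\log_2(13K),
\end{equation}
which implies \eqref{bound} because $1+\log N\le 2\log(N+1)$. In particular, $C$ and $\kappa$ can be chosen independently of $p$, whereas in \cite{AC} they involve multiplier norms that blow up as $p\to1$ or $p\to\infty$. The proof also applies to every Banach space with non-trivial Fourier type.

\medskip

The argument of \cite{AC} estimates the sums $\sum_{n\le N}\zeta^nT^nx$, $|\zeta|=1$, by cutting them into blocks. The blocks are extracted with the multiplier theorems of Riesz and Stechkin. They are reassembled with the Littlewood--Paley inequality of Rubio de Francia, a weak type estimate of Kislyakov and Parilov, and interpolation. Deng, Lorist and Veraar \cite{DLV} recovered Theorem \ref{main} within a theory for UMD spaces, which is also based on multipliers and on decompositions along partitions of $\Z$ into intervals. Under the additional assumption that $T$ is positive, Arnold \cite{Arnold} recently obtained a logarithmic bound by elementary means.

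\medskip

We estimate the resolvent instead, so that nothing has to be cut or reassembled. On the line $\operatorname{Re}\lambda=1+\delta^2/2$, the resolvent is the Fourier transform of a function controlled by \eqref{exp}. A segment of this line of length $\delta$ stays within distance $\delta^2$ of the unit circle. By rotating that segment, we compare the means of the resolvent on the circles of radii $1+\delta^2$ and $1+\delta$. This is Lemma \ref{key}, which we believe to be new.

The other ideas are borrowed. Passing repeatedly from a scale to its square root, and then combining estimates for $T$ and $T^*$, is the scheme of \cite{CCEL} and \cite{AC}. The use of the Hausdorff--Young inequality and the resolvent identity on vertical lines is familiar from the stability theory of semigroups, see Weis and Wrobel \cite{WW}. Our last step combines Cauchy's formula for $\e^{zT}$, which is the usual route to the bound $O(\sqrt N)$, with the device of Gomilko \cite{Gom} and of Shi and Feng \cite{SF} of sharing a squared resolvent between a vector and a functional.

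\medskip

Section 2 collects the standard facts that we need, with their proofs. Theorem \ref{main} is proved in Section 3, and Section 4 records the extension to other Banach spaces.

\section{Auxiliary results}

We write $\T$ for the unit circle and $m$ for its normalized Lebesgue measure. Given $1<p<\infty$, put
$$
r:=\min\Big(p,\frac p{p-1}\Big),\qquad q:=\max\Big(p,\frac p{p-1}\Big).
$$
Then $1/r+1/q=1$ and $\tau_p=1/r-1/2$. The exponents $r$ and $q$ are the same for $L^p(\Omega)$ and for its dual.

\medskip

Let us recall why \eqref{SK} implies \eqref{exp}. For $k>|z|>0$, the choice $\lambda=k/z$ gives $\|(I-zT/k)^{-k}\|\le K(1-|z|/k)^{-k}$, and we let $k\to\infty$. Letting $z\to0$ then shows that $K\ge1$.

\medskip

The only property of $L^p(\Omega)$ that we use is the following observation of Peetre \cite{Peetre}. Here $\widehat f(s):=\int_\R \e^{-ist}f(t)\,dt$.

\begin{lemma}\label{HY}
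Let $X=L^p(\Omega)$. For every $f\in L^1(\R,X)\cap L^r(\R,X)$,
$$
\|\widehat f\|_{L^q(\R,X)}\le 3\,\|f\|_{L^r(\R,X)} .
$$
\end{lemma}

\begin{proof}
For scalar functions this is the classical Hausdorff--Young inequality, which holds with constant $(2\pi)^{1/q}\le3$. View $f$ as a function on $\R\times\Omega$. Since $r\le p\le q$, two applications of Minkowski's integral inequality give
\[
\|\widehat f\|_{L^q(\R,L^p(\Omega))}\le\|\widehat f\|_{L^p(\Omega,L^q(\R))}
\le 3\|f\|_{L^p(\Omega,L^r(\R))}\le 3\|f\|_{L^r(\R,L^p(\Omega))}. \qedhere
\]
\end{proof}

We also need a lower bound for one Taylor coefficient.

\begin{lemma}\label{coef}
Let $N\ge1$ and $\rho:=1+N^{-1/2}$. The coefficient $b_N$ of $z^N$ in the Taylor series of $\e^{Nz}(\rho-z)^{-2}$ at $0$ satisfies $b_N\ge \sqrt N\,\e^N/(16\e^2)$.
\end{lemma}

\begin{proof}
We have
$$
b_N=\sum_{j=0}^N\frac{j+1}{\rho^{j+2}}\,\frac{N^{N-j}}{(N-j)!}\,.
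$$
Keep only the terms with $j\le\sqrt N$. For these, $\rho^{j+2}\le4\e$ and, by Stirling's bound $N!\le \e\sqrt N(N/\e)^N$,
$$
\frac{N^{N-j}}{(N-j)!}=\frac{N^N}{N!}\prod_{0\le \ell<j}\Big(1-\frac \ell N\Big)
\ge\frac{N^N}{N!}\Big(1-\frac{j^2}{2N}\Big)\ge\frac{\e^N}{2\e\sqrt N}\,.
$$
It remains to note that $\sum_{0\le j\le\sqrt N}(j+1)\ge N/2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $T$ be strongly Kreiss bounded on $X=L^p(\Omega)$, and fix $x\in X$ with $\|x\|=1$. For $\zeta\in\T$ and $|\lambda|>1$, set
$$
R_\zeta(\lambda):=(\lambda-\zeta T)^{-1},\qquad
M(\lambda)=M_{T,x}(\lambda):=\Big(\int_\T\|R_\zeta(\lambda)x\|^q\,dm(\zeta)\Big)^{1/q}.
$$
These means have the usual monotonicity property:
\begin{equation}\label{mono}
M(\rho)\le M(\lambda)\qquad\text{whenever }1<|\lambda|\le\rho .
\end{equation}
Indeed, $M(\lambda)=M(|\lambda|)$ by the rotation invariance of $m$. If $a:=|\lambda|/\rho<1$, the expansion $R_\zeta(\rho)x=\sum_{n\ge0}\rho^{-n-1}\zeta^nT^nx$ shows that $\zeta\mapsto R_\zeta(\rho)x$ is $a$ times the convolution of $\zeta\mapsto R_\zeta(|\lambda|)x$ with the Poisson kernel $P_a$. Since $P_a$ is a probability density, \eqref{mono} follows.

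\medskip

The next lemma is the main step.

\begin{lemma}\label{key}
For every $0<\delta\le1$,
$$
M(1+\delta^2)\le 13K\,\delta^{-1/r}M(1+\delta).
$$
\end{lemma}

\begin{proof}
For $s\in\R$, put $\lambda_s:=1+\delta^2/2+is$. If $0\le s\le\delta$, then
\begin{equation}\label{geom}
1<|\lambda_s|\le1+\delta^2\qquad\text{and}\qquad|1+\delta-\lambda_s|\le2\delta .
\end{equation}
Fix $\zeta\in\T$ and let $y:=R_\zeta(1+\delta)x$. By \eqref{exp},
$$
R_\zeta(\lambda_s)y=\int_0^\infty \e^{-ist}\,\e^{-(1+\delta^2/2)t}\,\e^{t\zeta T}y\,dt\,,\qquad s\in\R,
$$
and the integrand has norm at most $K\e^{-\delta^2t/2}\|y\|$. Hence Lemma \ref{HY} gives
$$
\Big(\int_\R\|R_\zeta(\lambda_s)y\|^q\,ds\Big)^{1/q}
\le3K\Big(\frac2{r\delta^2}\Big)^{1/r}\|y\|\le6K\delta^{-2/r}\|y\| .
$$
The resolvent identity reads $R_\zeta(\lambda_s)x=y+(1+\delta-\lambda_s)R_\zeta(\lambda_s)y$. Using \eqref{geom} and $1-1/q=1/r$, we deduce that
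\begin{align*}
\Big(\frac1\delta\int_0^\delta\|R_\zeta(\lambda_s)x\|^q\,ds\Big)^{1/q}
&\le\big(1+2\delta\cdot\delta^{-1/q}\cdot6K\delta^{-2/r}\big)\|y\|\\
&\le13K\delta^{-1/r}\|R_\zeta(1+\delta)x\| .
\end{align*}
Now take the $L^q(\T)$-norm with respect to $\zeta$. By Fubini's theorem,
$$
\Big(\frac1\delta\int_0^\delta M(\lambda_s)^q\,ds\Big)^{1/q}\le13K\delta^{-1/r}M(1+\delta).
$$
The left-hand side is at least $M(1+\delta^2)$, by \eqref{mono} and \eqref{geom}.
\end{proof}

\begin{corollary}\label{means}
For every $N\ge1$,
$$
M(1+N^{-1/2})\le \e K\,N^{1/(2r)}(1+\log N)^{\log_2(13K)} .
$$
\end{corollary}

\begin{proof}
For $0<\delta\le1$, put $\Phi(\delta):=\delta^{1/r}M(1+\delta)$. Lemma \ref{key} says that $\Phi(\delta^2)\le13K\,\Phi(\delta)$, and \eqref{SK} gives $\Phi(\delta)\le K/\delta$. Let $k\ge0$ be the integer with $2^k\le1+\log N<2^{k+1}$, and let $\delta:=N^{-1/2^{k+1}}$. Then $1/\e\le\delta\le1$ and
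\[
\Phi(N^{-1/2})=\Phi(\delta^{2^k})\le(13K)^k\,\Phi(\delta)\le(1+\log N)^{\log_2(13K)}\,\e K . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N\ge1$, and let $\rho$ and $b_N$ be as in Lemma \ref{coef}. The Taylor series of $\e^{Nz}(\rho-z)^{-2}$ has radius of convergence $\rho>1$, and $T$ has spectral radius at most $1$. We may therefore substitute $\zeta T$ for $z$ and integrate term by term, which gives
$$
b_NT^N=\int_\T\zeta^{-N}R_\zeta(\rho)\,\e^{N\zeta T}R_\zeta(\rho)\,dm(\zeta).
$$
Let $x\in X$ and $x^*\in X^*$ be unit vectors, and let $T^*$ be the Banach space adjoint of $T$. By \eqref{exp}, the Cauchy--Schwarz inequality and the fact that $q\ge2$,
\begin{align*}
b_N|\langle x^*,T^Nx\rangle|
&\le K\e^N\int_\T\|(\rho-\zeta T^*)^{-1}x^*\|\,\|(\rho-\zeta T)^{-1}x\|\,dm(\zeta)\\
&\le K\e^N\,M_{T^*,x^*}(\rho)\,M_{T,x}(\rho).
\end{align*}
The operator $T^*$ satisfies \eqref{SK} on $L^{p/(p-1)}(\Omega)$, so Corollary \ref{means} applies to both means, with the same $K$, $r$ and $q$. Together with Lemma \ref{coef}, this yields
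$$
|\langle x^*,T^Nx\rangle|\le16\,\e^4K^3\,N^{1/r-1/2}(1+\log N)^{2\log_2(13K)} .
$$
Since $1/r-1/2=\tau_p$ and the unit vectors $x,x^*$ are arbitrary, we have proved \eqref{explicit}, and hence \eqref{bound}.
\end{proof}

\section{Strongly Kreiss bounded operators on other Banach spaces}

Let $1<r\le2$ and $q=r/(r-1)$. A Banach space $X$ has \emph{Fourier type} $r$ if the inequality of Lemma \ref{HY} holds for $X$ with some constant $H$ in place of $3$. In that case $X^*$ has Fourier type $r$ as well \cite[Proposition 2.4.16]{HNVW}.

\begin{proposition}\label{Ftype}
Suppose that $X$ and $X^*$ have Fourier type $r$ with constant $H$. If $T$ is strongly Kreiss bounded on $X$, then
$$
\|T^N\|\le16\,\e^4K^3\,N^{1/r-1/2}(1+\log N)^{2\log_2(1+4HK)},\qquad N\ge1 .
$$
\end{proposition}

\begin{proof}
In Section 3, the spaces $X$ and $X^*$ enter only through Lemma \ref{HY}. With $H$ in place of $3$, the constant $13K$ of Lemma \ref{key} can be replaced by $1+4HK$, and the rest is unchanged.
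\end{proof}

By a theorem of Bourgain \cite{Bou1,Bou2}, every Banach space with non-trivial Rademacher type has Fourier type $r$ for some $r>1$. On such a space, Proposition \ref{Ftype} gives $\|T^N\|=O(N^\alpha)$ with some $\alpha<1/2$ depending only on the space. For UMD spaces, this conclusion is due to Deng, Lorist and Veraar \cite[Corollary 3.2]{DLV}.

\begin{thebibliography}{99}

\bibitem{Arnold} L. Arnold, \emph{Positive strongly Kreiss bounded operators on $L^p$-spaces have logarithmic power growth}, arXiv:2609.27771 (2026).

\bibitem{AC} L. Arnold and C. Cuny, \emph{On the growth rate of powers of a strongly Kreiss bounded operator on an $L^p$-space}, Studia Math., online first; arXiv:2302.14135.

\bibitem{Bou1} J. Bourgain, \emph{A Hausdorff--Young inequality for $B$-convex Banach spaces}, Pacific J. Math. 101 (1982), 255--262.

\bibitem{Bou2} J. Bourgain, \emph{Vector-valued Hausdorff--Young inequalities and applications}, in: Geometric Aspects of Functional Analysis (1986/87), Lecture Notes in Math. 1317, Springer, 1988, 239--249.

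\bibitem{CCEL} G. Cohen, C. Cuny, T. Eisner and M. Lin, \emph{Resolvent conditions and growth of powers of operators}, J. Math. Anal. Appl. 487 (2020), 124035.

\bibitem{DLV} C. Deng, E. Lorist and M. Veraar, \emph{Strongly Kreiss bounded operators in UMD Banach spaces}, Semigroup Forum 108 (2024); arXiv:2311.01436.

\bibitem{Gom} A. M. Gomilko, \emph{Conditions on the generator of a uniformly bounded $C_0$-semigroup}, Funct. Anal. Appl. 33 (1999), 294--296.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach Spaces, Volume I}, Springer, 2016.

\bibitem{Kreiss} H.-O. Kreiss, \emph{\"Uber die Stabilit\"atsdefinition f\"ur Differenzengleichungen die partielle Differentialgleichungen approximieren}, BIT 2 (1962), 153--181.

\bibitem{LN} C. Lubich and O. Nevanlinna, \emph{On resolvent conditions and stability estimates}, BIT 31 (1991), 293--313.

\bibitem{McCarthy} C. A. McCarthy, \emph{A strong resolvent condition does not imply power-boundedness}, Chalmers Institute of Technology and University of G\"oteborg, preprint no.~15, 1971.

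\bibitem{Nev} O. Nevanlinna, \emph{On the growth of the resolvent operators for power bounded operators}, in: Linear Operators, Banach Center Publ. 38, 1997, 247--264.

\bibitem{Peetre} J. Peetre, \emph{Sur la transformation de Fourier des fonctions \`a valeurs vectorielles}, Rend. Sem. Mat. Univ. Padova 42 (1969), 15--26.

\bibitem{SF} D.-H. Shi and D.-X. Feng, \emph{Characteristic conditions of the generation of $C_0$ semigroups in a Hilbert space}, J. Math. Anal. Appl. 247 (2000), 356--376.

\bibitem{WW} L. Weis and V. Wrobel, \emph{Asymptotic behavior of $C_0$-semigroups in Banach spaces}, Proc. Amer. Math. Soc. 124 (1996), 3663--3671.

\end{thebibliography}

\end{document}
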